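\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo,enumerate,natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\St}{\mathcal{S(P)}}
\newcommand{\RS}{\mathcal{RS(P)}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the lattice structure of the random stable set in many-to-many matching markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ju\'arez, Neme and Oviedo proved that the random stable matchings of a many-to-many market form two dual lattices when preferences are substitutable and satisfy the law of aggregate demand. We give a short proof from the definitions. Each random stable matching is the mean of a unique decreasing step function from $[0,1)$ to the stable set, and both the order and the binary operations act on these functions point by point. The proof also gives distributivity.
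\end{abstract}

\section{Introduction}

In the two-sided markets of \citet{GS}, a matching is \emph{stable} when nobody wants to drop a partner and no firm and worker want to form a new partnership. If preferences are substitutable and satisfy the \emph{law of aggregate demand} (L.A.D.), the stable matchings form a lattice with simple operations. The firms' least upper bound of two stable matchings lets each firm choose among the partners it has in either of them. The greatest lower bound lets the workers choose instead.

A \emph{random stable matching} is the matrix of matching probabilities induced by a lottery over stable matchings. \citet{JNO20} ordered these matrices by a form of stochastic dominance, defined binary operations on them, and proved that the result is a pair of dual lattices. The journal version \citep{JNO22} adds that the lattices are distributive. The main obstacle is that different lotteries can induce the same matrix, so a canonical lottery must be found first. They build it with an algorithm whose analysis takes five lemmas and the Rural Hospital Theorem. A second algorithm aligns two canonical lotteries, and separate arguments show that dominance is a partial order and that it can be read off the aligned lotteries.\footnote{Descriptions of their proof, and the numbers of their statements, refer to the version of February 2020.}

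We prove the same theorem, with the same hypotheses, order and operations, in three steps.
\begin{enumerate}[1.]
\item Moving equal weights from two incomparable stable matchings to their two bounds leaves the matrix unchanged. So the lexicographically largest lottery that induces a given matrix is supported on a chain.
\item Lay that chain along $[0,1)$, best for the firms first. The matching at time $t$ is then the firms' choice from the pairs whose probability is not yet used up. So the chain and its weights are unique.
\item Dominance is pointwise comparison of the resulting step functions. So bounds are computed pointwise.
\end{enumerate}
Each step takes one paragraph. No algorithm has to be analyzed, and the Rural Hospital Theorem is not needed. We also prove the facts about deterministic stable matchings that we use. The only result we quote is the textbook criterion for distributivity, and it serves only for that additional claim.

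\subsection*{Related literature}

The lattice of stable marriages appears in \citet{Knuth}, who credits Conway. \citet{Blair} treats substitutable preferences and introduces the order used below. \citet{Alkan} shows that under the L.A.D.\ the operations are given by the agents' choices, and establishes the polarity and complementarity properties. Our Proposition~\ref{det} is his result. Its proof is a counting argument of the kind used by him and by \citet{Fleiner}.

For lotteries, \citet{RRV} obtain the lattice in the marriage market. Laying a fractional stable matching along the unit interval is an idea of \citet{TS}, extended to college admissions by \citet{STQ}. Their construction, like that of quantile stable matchings \citep{CEPY,MN}, sorts each agent's outcomes along a linear order. Blair's order need not be linear here (Example~\ref{ex}), so we use the uncrossing technique of combinatorial optimization \citep[see][]{EG}.

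The closest work is \citet{JNO20}. The decreasing representation, the order and the operations are theirs. So is the observation, made in their uniqueness proof, that the first matching of the chain is the firms' choice from the support. What we add is the shorter route to their theorem.

Chain decompositions can also be obtained by combining the affine representation of the stable set in \citet{FZ} with the triangulation of the order polytope in \citet{Stanley}. That route requires Birkhoff's representation theorem and the construction of the rotation poset. Finally, \citet{AG} and \citet{IK} prove lattice theorems for fractional matchings that are stable ex ante. Those results concern a different set, since a lottery over stable matchings may be blocked ex ante.

Section~\ref{prelim} sets out the model. Section~\ref{repr} gives the canonical representation, Section~\ref{order} the order, and Section~\ref{main} the main theorem. Section~\ref{concl} concludes. The proofs are in Appendices~\ref{appA} and~\ref{appB}.

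\section{Preliminaries}\label{prelim}

Let $F$ and $W$ be disjoint finite sets of \emph{firms} and \emph{workers}, and let $E=F\times W$. A \textbf{matching} is a subset of $E$. For $X\subseteq E$, we write $X(a)$ for the set of partners of agent $a$ in $X$, and $X+e$ for $X\cup\{e\}$.

Each agent $a$ has a strict preference $P_a$ over the subsets of the other side, and $C_a(X)$ is the best subset of $X$. Throughout, each $C=C_a$ satisfies \textbf{substitutability} and the \textbf{L.A.D.}: whenever $X\subseteq Y$,
\begin{gather}
C(Y)\cap X\subseteq C(X),\tag{S}\label{S}\\
|C(X)|\le |C(Y)|.\tag{L}\label{L}
\end{gather}
For $X\subseteq E$, define $C_F(X),C_W(X)\subseteq X$ by $C_F(X)(f)=C_f(X(f))$ for $f\in F$ and $C_W(X)(w)=C_w(X(w))$ for $w\in W$. Then $C_F$ and $C_W$ also satisfy \eqref{S} and \eqref{L}. Each of these choice functions has the following familiar properties:
\begin{gather}
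C(Y)\subseteq X\subseteq Y\ \Longrightarrow\ C(X)=C(Y),\label{cons}\\
C(X\cup Y)=C(C(X)\cup Y),\label{pi}\\
C(X\cup Y_i)=X\text{ for }i=1,\dots,k\ \Longrightarrow\ C(X\cup Y_1\cup\dots\cup Y_k)=X.\label{absorb}
\end{gather}
In \eqref{cons}, property \eqref{S} gives $C(Y)\subseteq C(X)$ and \eqref{L} forces equality. Equation \eqref{pi} follows from \eqref{cons}, because $C(X\cup Y)\subseteq C(X)\cup Y$ by \eqref{S}. For \eqref{absorb}, remove the $Y_i$ one at a time using \eqref{pi}.

\begin{definition}
A matching $\mu$ is \textbf{stable} if $C_F(\mu)=C_W(\mu)=\mu$ and no pair $e\notin\mu$ belongs to both $C_F(\mu+e)$ and $C_W(\mu+e)$. The set of stable matchings is $\St$.
\end{definition}

For stable $\mu$ and $\nu$, write $\mu\ge_a\nu$ if $C_a(\mu(a)\cup\nu(a))=\mu(a)$. This is Blair's order, and it is reflexive. It is transitive because $C(X\cup Y)=X$ and $C(Y\cup Z)=Y$ give $C(X\cup Y\cup Z)=X$ by \eqref{pi}, hence $C(X\cup Z)=X$ by \eqref{cons}. For a side $K\in\{F,W\}$, write $\mu\ge_K\nu$ if $\mu\ge_a\nu$ for all $a\in K$, that is, if $C_K(\mu\cup\nu)=\mu$. This is a partial order on $\St$. Set
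\[
\mu\vee_F\nu=\mu\wedge_W\nu=C_F(\mu\cup\nu),\qquad
\mu\wedge_F\nu=\mu\vee_W\nu=C_W(\mu\cup\nu),
\]
and let $\chi^\mu\in\{0,1\}^E$ be the incidence vector of $\mu$.

\begin{proposition}[\citealp{Alkan}]\label{det}
Let $\mu$ and $\nu$ be stable. Then:
\begin{enumerate}[(i)]
\item $\chi^{\mu\vee_F\nu}+\chi^{\mu\wedge_F\nu}=\chi^\mu+\chi^\nu$;
\item $\mu\ge_F\nu$ if and only if $\nu\ge_W\mu$;
\item $\mu\vee_F\nu$ and $\mu\wedge_F\nu$ are stable, and they are the least upper bound (l.u.b.) and the greatest lower bound (g.l.b.) of $\mu$ and $\nu$ in $(\St,\ge_F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\section{Representing random stable matchings}\label{repr}

A \textbf{random stable matching} is a vector $x=\sum_{i=1}^k\alpha_i\chi^{\mu_i}$, where the $\mu_i$ are stable and the weights $\alpha_i$ are positive and sum to one. The set of these vectors is $\RS$. The representation is \textbf{decreasing} if $\mu_1\ge_F\dots\ge_F\mu_k$, with repetitions allowed.

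\begin{definition}
A \textbf{schedule} is a function $p:[0,1)\to\St$ such that $p(s)\ge_F p(t)$ whenever $s\le t$, and which is constant on each part of some partition of $[0,1)$ into finitely many intervals of the form $[b,c)$. Its \textbf{mean} is $\int_0^1\chi^{p(t)}\,dt\in\RS$.
\end{definition}

A decreasing representation of $x$ gives a schedule with mean $x$: place $\mu_1,\dots,\mu_k$ on consecutive intervals of lengths $\alpha_1,\dots,\alpha_k$. Every schedule arises in this way.

\begin{theorem}\label{rep}
Every $x\in\RS$ is the mean of exactly one schedule, denoted $p_x$. Equivalently, $x$ has a decreasing representation, which is unique once repeated matchings are merged.
\end{theorem}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\begin{example}\label{ex}
There are two firms and four workers. Each firm has one position for $w_1$ or $w_2$ and one for $w_3$ or $w_4$, and fills each position with the best available candidate. Firm $f_1$ favors $w_1$ and $w_3$, and firm $f_2$ favors $w_2$ and $w_4$. Each worker wants one job and prefers the firm that does not favor her. The market splits into two marriage markets and has four stable matchings:
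\[
\begin{array}{c|cccc}
 &\nu_1&\nu_2&\nu_3&\nu_4\\ \hline
f_1&\{w_1,w_3\}&\{w_1,w_4\}&\{w_2,w_3\}&\{w_2,w_4\}\\
f_2&\{w_2,w_4\}&\{w_2,w_3\}&\{w_1,w_4\}&\{w_1,w_3\}
\end{array}
\]
Neither firm can compare $\nu_2$ and $\nu_3$ in Blair's order. Their l.u.b.\ is $\nu_1$ and their g.l.b.\ is $\nu_4$. Let $x=\frac23\chi^{\nu_2}+\frac13\chi^{\nu_3}$. Moving weight $\frac13$ from each of $\nu_2,\nu_3$ to each of $\nu_1,\nu_4$ gives the decreasing representation $x=\frac13\chi^{\nu_1}+\frac13\chi^{\nu_2}+\frac13\chi^{\nu_4}$.
\end{example}

\section{Partial order on the random stable set}\label{order}

The next definition is Definition~2 of \citet{JNO20}.

\begin{definition}\label{dom}
Let $x=\sum_i\alpha_i\chi^{\mu_i}$ and $y=\sum_j\beta_j\chi^{\nu_j}$ be decreasing representations. For an agent $a$, write $x\succeq_a y$ if
\begin{equation}\label{fosd}
\sum_{i:\ \mu_i\ge_a\nu_j}\alpha_i\ \ge\sum_{l:\ \nu_l\ge_a\nu_j}\beta_l\qquad\text{for every }j.
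\end{equation}
For $K\in\{F,W\}$, write $x\succeq_K y$ if $x\succeq_a y$ for all $a\in K$.
\end{definition}

By Theorem~\ref{rep}, this condition depends only on $x$ and $y$. By Proposition~\ref{det}(ii), a representation that decreases for the workers is one that decreases for the firms, read backwards. So it does not matter which side is used to sort the terms.

\begin{proposition}\label{point}
For every agent $a$, we have $x\succeq_a y$ if and only if $p_x(t)\ge_a p_y(t)$ for all $t\in[0,1)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

Thus $\succeq_K$ is the pointwise order $\ge_K$ on schedules. Since $p_x$ determines $x$, Proposition~\ref{det}(ii) gives the following.

\begin{corollary}\label{po}
The relations $\succeq_F$ and $\succeq_W$ are partial orders on $\RS$, and $x\succeq_F y$ if and only if $y\succeq_W x$.
\end{corollary}

\subsection{Splittings}

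A \textbf{splitting} of $x$ and $y$ is a pair of decreasing representations with the same weights,
\begin{equation}\label{split}
x=\sum_{\ell=1}^k\gamma_\ell\,\chi^{\mu_\ell},\qquad y=\sum_{\ell=1}^k\gamma_\ell\,\chi^{\nu_\ell}.
\end{equation}
One is obtained by cutting $[0,1)$ wherever $p_x$ or $p_y$ changes value. This is the splitting that Algorithm~2 of \citet{JNO20} produces. Conversely, given any splitting, cut $[0,1)$ into consecutive intervals of lengths $\gamma_1,\dots,\gamma_k$. By Theorem~\ref{rep}, $p_x=\mu_\ell$ and $p_y=\nu_\ell$ on the $\ell$th interval.

\section{Main result}\label{main}

The binary operations of \citet{JNO20} act on a splitting term by term.

\begin{definition}\label{ops}
Given a splitting \eqref{split} and $K\in\{F,W\}$, let
\[
x\veebar_K y=\sum_{\ell=1}^k\gamma_\ell\,\chi^{\mu_\ell\vee_K\nu_\ell},\qquad
x\barwedge_K y=\sum_{\ell=1}^k\gamma_\ell\,\chi^{\mu_\ell\wedge_K\nu_\ell}.
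\]
\end{definition}

In terms of schedules,
\begin{equation}\label{int}
x\veebar_K y=\int_0^1\chi^{p_x(t)\vee_K p_y(t)}\,dt,\qquad
x\barwedge_K y=\int_0^1\chi^{p_x(t)\wedge_K p_y(t)}\,dt.
\end{equation}
So the operations do not depend on the splitting. In particular, when all weights are rational, one may use equal weights with a common denominator.

\begin{theorem}\label{thm}
$(\RS,\succeq_F,\veebar_F,\barwedge_F)$ and $(\RS,\succeq_W,\veebar_W,\barwedge_W)$ are dual distributive lattices. In particular, for $x,y\in\RS$ and $K\in\{F,W\}$, the l.u.b.\ of $x$ and $y$ for $\succeq_K$ is $x\veebar_K y$, their g.l.b.\ is $x\barwedge_K y$, and
\[
x\veebar_F y=x\barwedge_W y,\qquad x\veebar_W y=x\barwedge_F y.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

\noindent\textbf{Example 1 (continued).} Take $x$ as before and $y=\frac12\chi^{\nu_3}+\frac12\chi^{\nu_4}$. The schedules and their pointwise bounds are
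\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
t&[0,\frac13)&[\frac13,\frac12)&[\frac12,\frac23)&[\frac23,1)\\ \hline
p_x&\nu_1&\nu_2&\nu_2&\nu_4\\
p_y&\nu_3&\nu_3&\nu_4&\nu_4\\ \hline
p_x\vee_F p_y&\nu_1&\nu_1&\nu_2&\nu_4\\
p_x\wedge_F p_y&\nu_3&\nu_4&\nu_4&\nu_4
\end{array}
\]
Hence $x\veebar_F y=\frac12\chi^{\nu_1}+\frac16\chi^{\nu_2}+\frac13\chi^{\nu_4}$ and $x\barwedge_F y=\frac13\chi^{\nu_3}+\frac23\chi^{\nu_4}$.

\section{Concluding remarks}\label{concl}

The proof is short because it separates the existence of the decreasing representation from its computation. Once existence is known, formula \eqref{greedy} below computes the representation: run the matching that the firms choose from the remaining support until one of its pairs is used up, and repeat. This is the peeling idea behind Algorithm~1 of \citet{JNO20}, but nothing has to be verified about the intermediate steps.

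Preferences enter only through \eqref{S} and \eqref{L}, and we never use that $E$ is a product. The proof therefore applies unchanged to choice functions over any finite set of bilateral contracts. It says nothing about markets without the L.A.D., on which Proposition~\ref{det} depends.

\appendix
\section*{Appendix}

\section{Stable matchings and schedules}\label{appA}

\begin{proof}[Proof of Proposition~\ref{det}]
Put $J=C_F(\mu\cup\nu)$ and $M=C_W(\mu\cup\nu)$. By \eqref{L}, $|J|\ge|\mu|$ and $|M|\ge|\nu|$.

(i) Both $J$ and $M$ lie in $\mu\cup\nu$. If $e\in J\cap M$, then $e\in C_F(\mu+e)\cap C_W(\mu+e)$ by \eqref{S}, so $e\in\mu$ by stability. Likewise $e\in\nu$. Hence $\chi^J+\chi^M\le\chi^\mu+\chi^\nu$ in every coordinate, and $|J|+|M|\ge|\mu|+|\nu|$ forces equality.

(ii) By (i), $J=\mu$ if and only if $M=\nu$.

(iii) Let $D=\{e\in E: e\in C_F((\mu\cup\nu)+e)\}$, so that $J=(\mu\cup\nu)\cap D$. A pair in $C_W(\mu\cup D)\setminus\mu$ would lie in $D$, and would block $\mu$ by \eqref{S}. So \eqref{cons} gives $C_W(\mu\cup D)=\mu$, and likewise $C_W(\nu\cup D)=\nu$. Now \eqref{S} gives $J\subseteq C_W(D)$, while \eqref{L} gives $|C_W(D)|\le|\mu|\le|J|$. Therefore $C_W(D)=J$.

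By \eqref{cons}, $C_W(J)=J=C_F(J)$. If $e\notin J$ and $e\in C_F(J+e)$, then $e\in D$ by \eqref{pi}. Then $C_W(J+e)=J$ by \eqref{cons}, so $e$ does not block $J$. Thus $J$ is stable.

By \eqref{pi}, $C_F(\rho\cup J)=C_F(\rho\cup\mu\cup\nu)$ for every $\rho$. Taking $\rho=\mu$ and $\rho=\nu$ shows that $J$ is an upper bound for $\ge_F$. If $\rho$ is any upper bound, the right side is $\rho$ by \eqref{absorb}, so $\rho\ge_F J$. By symmetry, $M$ is stable and is the l.u.b.\ for $\ge_W$. By (ii), it is the g.l.b.\ for $\ge_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rep}]
\emph{Existence.} List the stable matchings as $\rho_1,\dots,\rho_n$ so that $\rho_i\ge_F\rho_j$ implies $i\le j$. The probability vectors $\lambda$ with $\sum_i\lambda_i\chi^{\rho_i}=x$ form a nonempty compact set. Take its lexicographically largest element: maximize $\lambda_1$, then $\lambda_2$, and so on. Suppose that two matchings $\mu,\nu$, incomparable under $\ge_F$, both have weight at least $\varepsilon>0$. Take $\varepsilon$ from each, and add $\varepsilon$ to each of $\mu\vee_F\nu$ and $\mu\wedge_F\nu$. By Proposition~\ref{det}, the new lottery still represents $x$. It is lexicographically larger, because $\mu\vee_F\nu$ is strictly above the other three matchings and so is listed before them. This contradiction shows that $\lambda$ is supported on a chain, which gives a decreasing representation.

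\emph{Uniqueness.} Let $p$ be a schedule with mean $x$, and let $t\in[0,1)$. Every value that $p$ takes on $[t,1)$ is taken on a subinterval of positive length. So the support of $\int_t^1\chi^{p(s)}\,ds$, the set of its positive coordinates, is $\bigcup_{s\ge t}p(s)$. Since $p(t)\ge_F p(s)$ for all $s\ge t$, property \eqref{absorb} shows that the firms choose $p(t)$ from this set:
\begin{equation}\label{greedy}
p(t)=C_F\Bigl(\supp\Bigl(x-\int_0^t\chi^{p(s)}\,ds\Bigr)\Bigr).
\end{equation}
Two distinct schedules differ on a finite union of intervals $[b,c)$, so there is a first time at which they differ. If both had mean $x$, then \eqref{greedy} would give them the same value at that time.
\end{proof}

\section{The order and the binary operations}\label{appB}

\begin{proof}[Proof of Proposition~\ref{point}]
For $t\in[0,1)$, let
\[
A_t=\{s: p_x(s)\ge_a p_y(t)\},\qquad B_t=\{s: p_y(s)\ge_a p_y(t)\}.
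\]
When $p_y(t)=\nu_j$, the two sides of \eqref{fosd} are the lengths of $A_t$ and $B_t$. If $a$ is a firm, schedules decrease for $\ge_a$, so both sets have the form $[0,c)$ with $0\le c\le1$. If $a$ is a worker, schedules increase for $\ge_a$ by Proposition~\ref{det}(ii), so both have the form $[c,1)$. In either case, comparing lengths is the same as comparing by inclusion. Hence $x\succeq_a y$ if and only if $B_t\subseteq A_t$ for all $t$.

If these inclusions hold, then $t\in B_t$ gives $t\in A_t$, that is, $p_x(t)\ge_a p_y(t)$. Conversely, if $p_x\ge_a p_y$ everywhere, then each $s\in B_t$ satisfies $p_x(s)\ge_a p_y(s)\ge_a p_y(t)$, so $s\in A_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The l.u.b.\ in a lattice is monotone in both arguments, so $t\mapsto p_x(t)\vee_F p_y(t)$ is a schedule. By \eqref{int} and Theorem~\ref{rep}, it is the schedule of $x\veebar_F y$. By Proposition~\ref{point}, for every $z\in\RS$,
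\begin{align*}
z\succeq_F x\veebar_F y
&\iff p_z(t)\ge_F p_x(t)\vee_F p_y(t)\ \text{ for all }t\\
&\iff z\succeq_F x\ \text{ and }\ z\succeq_F y.
\end{align*}
So $x\veebar_F y$ is the l.u.b.\ of $x$ and $y$. The same argument, with $\wedge_F$ and the inequalities reversed, shows that $x\barwedge_F y$ is their g.l.b. By Corollary~\ref{po}, $\succeq_W$ is the reverse of $\succeq_F$. Also $\veebar_W=\barwedge_F$ and $\barwedge_W=\veebar_F$, because $\vee_W=\wedge_F$ and $\wedge_W=\vee_F$. Hence the two structures are dual lattices.

For distributivity, integrate Proposition~\ref{det}(i) to get
\[
(x\veebar_F y)+(x\barwedge_F y)=x+y.
\]
So $y$ is determined by $x$ together with the l.u.b.\ and g.l.b.\ of $x$ and $y$. This fails in the pentagon $N_5$ and in the diamond $M_3$. A lattice with no sublattice isomorphic to either of these is distributive \citep[Theorem~4.10]{DP}.
\end{proof}

\end{document}
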